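# The mean on an open book is a positive part: a short proof of the sticky central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sticky law of large numbers and central limit theorem of Hotz et al. Place the open book in Euclidean space as a union of coordinate half-spaces. One identity shows that the intrinsic Fréchet mean is obtained by taking the ordinary average, applying a fixed linear map, and replacing negative leaf coordinates by zero. The sticky, partly sticky and nonsticky theorems then follow together from one application of the continuous mapping theorem.

## 1. The theorem

Fix $K\ge3$ and $d\ge0$. Write points of $E=\mathbb R^K\times\mathbb R^d$ as $x=(x_1,\dots,x_K,x_S)$, with $x_S\in\mathbb R^d$. Let $e_1,\dots,e_K$ be the standard basis of $\mathbb R^K$. The *open book* is
$$
\mathcal O=L_1\cup\dots\cup L_K\subset E,\qquad L_j=\{(te_j,y):t\ge0,\ y\in\mathbb R^d\}.
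$$
The *leaves* $L_j$ are half-spaces glued along the *spine* $L_0=\{0\}\times\mathbb R^d$. Put $L_j^+=L_j\setminus L_0$. The intrinsic distance $\rho$ between $p=(se_i,y)$ and $q=(te_j,y')$ is given by
$$
\rho(p,q)^2=(s-\varepsilon_{ij}t)^2+|y-y'|^2,\qquad
\varepsilon_{ij}=\begin{cases}1,&i=j,\\-1,&i\ne j.\end{cases}
\tag{1}
$$
This is the metric space of [7]. We have $\rho(0,q)=|q|$ and $|p-q|\le\rho(p,q)\le\sqrt2\,|p-q|$. In particular, $\rho$ induces the Euclidean topology on the closed set $\mathcal O$.

The *Fréchet mean* $b(\nu)$ of a probability measure $\nu$ on $\mathcal O$ with finite first moment is the minimizer over $p\in\mathcal O$ of
$$
\Gamma_\nu(p)=\int\bigl(\rho(p,q)^2-|q|^2\bigr)\,d\nu(q).
$$
Existence and uniqueness are proved in Lemma 2. If $\nu$ has finite second moment, $b(\nu)$ is the usual minimizer of $\int\rho(p,q)^2\,d\nu(q)$.

Let $p_1,p_2,\dots$ be independent with common law $\mu$, where $\int|q|\,d\mu<\infty$. The population and sample means are
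$$
\bar b=b(\mu),\qquad b_N=b\Bigl(\frac1N\sum_{n=1}^N\delta_{p_n}\Bigr).
$$
The *folding map* $F_k:\mathcal O\to\mathbb R\times\mathbb R^d$ is $F_k(te_j,y)=(\varepsilon_{kj}t,y)$. Let $m_k$ be the expectation of the first coordinate of $F_kp_1$.

When $\mu$ has finite second moment, let $g_k$ and $g_S$ be the centred Gaussian laws with the covariances of $F_kp_1$ and $(p_1)_S$, respectively. These laws may be singular. We write $\Rightarrow$ for convergence in distribution.

**Theorem 1** (Hotz et al. [7, Theorems 2.9, 4.3, 5.7 and 5.11]). *Assume the nondegeneracy condition $\mu(L_j^+)>0$ for all $j$.*

**(i)** *At most one of $m_1,\dots,m_K$ is nonnegative.*

**(ii)** *Almost surely $b_N\to\bar b$, and for all large $N$ the following hold.*

- *If $m_k<0$, neither $b_N$ nor $\bar b$ lies in $L_k^+$.*
- *If $m_k>0$, both lie in $L_k^+$.*
- *If $m_k=0$, then $b_N\in L_k$ and $\bar b\in L_0$.*

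**(iii)** *Suppose that $\int|q|^2\,d\mu<\infty$, and translate along the spine so that $\bar b_S=0$.*

- **Sticky case.** *If all $m_j<0$, the law of $\sqrt N\,b_N$ converges weakly on $\mathcal O$ to $g_S$, placed on the spine.*
- **Partly sticky case.** *If $m_k=0$, it converges weakly on $\mathcal O$ to the measure $h_k$ on $L_k\cong[0,\infty)\times\mathbb R^d$ that agrees with $g_k$ on $(0,\infty)\times\mathbb R^d$ and satisfies*
$$
h_k(\{0\}\times B)=g_S(B)-g_k\bigl((0,\infty)\times B\bigr)\qquad\text{for Borel }B\subset\mathbb R^d.
$$
- **Nonsticky case.** *If $m_k>0$, then $\sqrt N\,(F_kb_N-F_k\bar b)\Rightarrow g_k$.*

Part (iii) is the main result of [7].

## 2. Earlier proofs and what is new

**Earlier proofs.** The proof in [7] takes existence, uniqueness and consistency of means from Sturm's theory of nonpositively curved spaces [13]. It relates $b_N$ to folded and projected averages in two lemmas [7, Lemmas 3.3 and 3.5]. It then splits the law of $\sqrt N\,b_N$ into leaf and spine parts and finds their limits separately. Basrak [2] independently obtained a sticky limit theorem on binary trees.

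The shortest treatment of general open books that I know is that of Bhattacharya and Lin [3, Example 2.9 and the discussion after it]. They locate the mean from the sign of a derivative on each leaf, and use Wasserstein neighbourhoods to locate the sample mean. They treat the three regimes in turn, and in the partly sticky regime they condition on the sign of a folded average. For $d=0$, Ordway and Patrangenaru [11, §3] outline an elementary proof that expands the Fréchet function on each leg and also treats the regimes separately.

Jaffe [9] uses all $K$ folded sums to study the time at which the mean sticks, relying on [7, Lemma 3.3]. Limit theorems for other singular spaces, which need considerably more geometry, appear in [1, 8, 10].

**What is new.** The present proof rests on identity (4) below. It says that, up to a constant, the intrinsic Fréchet function on the *whole* book is the squared Euclidean distance to a *single* point. I have not seen this argument elsewhere. It simplifies the earlier proofs in three ways.

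1. One projection onto an orthant gives existence, uniqueness and a continuous formula for the mean. No curvature theory, derivatives or comparison of minima on different leaves is needed.
2. One limit argument covers all three regimes, with no distinguished leaf, conditioning or decomposition of measures. The regimes appear only when the limit is evaluated.
3. The resulting Theorem 3 does not need nondegeneracy or the trichotomy in Theorem 1(i).

**Borrowed ideas.** The folded moments, the inequality $m_i+m_j\le0$ and the description of $h_k$ as a projected Gaussian are from [7]. For finite samples, the formula in Lemma 2 can also be assembled from the two lemmas of [7] mentioned above, so the contribution is its direct proof and its use. The coordinate embedding is standard for tree and orthant spaces [1, 5]. Projecting a Euclidean average is the usual way to compute *extrinsic* means [4]. Passing to the limit through a directional derivative is the directional delta method [12], which here has no remainder term.

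The proof uses none of these papers' results. Its only inputs are the strong law and central limit theorem for i.i.d. Euclidean vectors, and the continuous mapping and portmanteau theorems [6].

## 3. The proof

For real $c$ let $c^+=\max(c,0)$, and for $x\in E$ let
$$
x^+=(x_1^+,\dots,x_K^+,x_S).
$$
Define a linear map $A:E\to E$ by
$$
(Ax)_i=x_i-\sum_{l\ne i}x_l\quad(1\le i\le K),\qquad (Ax)_S=x_S.
$$
All sums over $l$ run within $\{1,\dots,K\}$. For $q\in\mathcal O$ and $i\ne j$,
$$
(Aq)_i+(Aq)_j=-2\sum_{l\ne i,j}q_l\le0.
\tag{2}
$$

**Lemma 2.** *Every probability measure $\nu$ on $\mathcal O$ with finite first moment has a unique Fréchet mean, namely*
$$
b(\nu)=\Bigl(\int Aq\,d\nu(q)\Bigr)^+.
$$

*Proof.* Let $p=(se_i,y)$ and $q=(te_j,y')$. Then $(Aq)_i=\varepsilon_{ij}t$, so expanding (1) gives
$$
\rho(p,q)^2=|p|^2-2\langle p,Aq\rangle+|q|^2.
\tag{3}
$$
Put $a=\int Aq\,d\nu(q)$. Subtracting $|q|^2$ and integrating gives
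$$
\Gamma_\nu(p)=|p-a|^2-|a|^2\qquad\text{for all }p\in\mathcal O.
\tag{4}
$$
On the larger set $[0,\infty)^K\times\mathbb R^d\supset\mathcal O$, the right side can be minimized coordinate by coordinate, and its unique minimizer is $a^+$. By (2), at most one of $a_1,\dots,a_K$ is positive. Hence $a^+\in\mathcal O$. ∎

Put
$$
m=\mathbb E[Ap_1],\qquad M_N=\frac1N\sum_{n=1}^NAp_n.
$$
Since $F_kq=((Aq)_k,(Aq)_S)$, the first $K$ coordinates of $m$ are the numbers $m_k$ of Section 1. Lemma 2 gives
$$
\bar b=m^+,\qquad b_N=M_N^+.
\tag{5}
$$
Define $T:E\to E$ by
$$
T(z)_S=z_S,\qquad
T(z)_j=\begin{cases}0,&m_j<0,\\ z_j^+,&m_j=0,\\ z_j,&m_j>0.\end{cases}
$$
The map $T$ is continuous, and $T(\lambda z)=\lambda T(z)$ for $\lambda\ge0$.

**Theorem 3.** *Let $\mu$ be any probability measure on $\mathcal O$ with finite first moment, and put $Z_N=\sqrt N\,(M_N-m)$. Almost surely $b_N\to\bar b$ and*
$$
\sqrt N\,(b_N-\bar b)=T(Z_N)\qquad\text{for all large }N.
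\tag{6}
$$
*If $\mu$ has finite second moment, then in $E$*
$$
\sqrt N\,(b_N-\bar b)\Rightarrow T(Z),\qquad Z\sim\mathcal N\bigl(0,\operatorname{Cov}(Ap_1)\bigr).
\tag{7}
$$

*Proof.* A small perturbation does not change the sign of a nonzero $m_j$. Hence
$$
(m+z)^+-m^+=T(z)\qquad\text{for all }z\text{ in a neighbourhood of }0.
\tag{8}
$$
By the strong law, $M_N\to m$ almost surely, so $b_N\to\bar b$ by (5). Taking $z=M_N-m$ in (8) and multiplying by $\sqrt N$ gives (6).

With a finite second moment, the central limit theorem gives $Z_N\Rightarrow Z$, and hence $T(Z_N)\Rightarrow T(Z)$. The two sides of (6) agree with probability tending to one, so (7) follows. ∎

## 4. Reading off Theorem 1

**(i)** Integrate (2). Since $K\ge3$ and each $L_l^+$ has positive mass, $m_i+m_j<0$ whenever $i\ne j$.

**(ii)** Convergence is part of Theorem 3. By (5), $b_N\in L_k^+$ exactly when $(M_N)_k>0$, and $\bar b\in L_k^+$ exactly when $m_k>0$. Since $M_N\to m$ almost surely, the first two items follow. If $m_k=0$, then (i) lets us apply the first item to every $j\ne k$. This gives $b_N\in L_k$ for large $N$, and $\bar b=m^+\in L_0$.

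**(iii)** Let $\pi_k(x)=(x_k,x_S)$. Because $F_k=\pi_kA$ on $\mathcal O$, we have $(Z_k,Z_S)\sim g_k$ and $Z_S\sim g_S$.

In the sticky and partly sticky cases, $\bar b=0$ and both sides of (7) take values in the closed set $\mathcal O$. Closed subsets of $(\mathcal O,\rho)$ are closed in $E$, so the portmanteau theorem shows that (7) holds in $(\mathcal O,\rho)$. It remains to evaluate $T(Z)$, using (i).

- In the sticky case, $T(Z)=(0,Z_S)$, which has law $g_S$ on the spine.
- In the partly sticky case, $T(Z)=(Z_k^+e_k,Z_S)$. Its law agrees with $g_k$ on the open leaf and gives $\{0\}\times B$ the mass
$$
\mathbb P(Z_k\le0,\ Z_S\in B)=g_S(B)-g_k\bigl((0,\infty)\times B\bigr).
$$
So its law is $h_k$.
- In the nonsticky case, $T(Z)=(Z_ke_k,Z_S)$. By (ii), $\bar b\in L_k$, and almost surely $b_N\in L_k$ for large $N$. On $L_k$ we have $F_k=\pi_k$, so applying $\pi_k$ to (7) gives the limit $g_k$. ∎

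**Agreement with the conventions of [7].** The covariance matrices in [7] are written as second moments about $\bar b_S$ or $F_k\bar b$. They equal ours because (5) gives $\bar b_S=\mathbb E[(p_1)_S]$ and, when $m_k\ge0$, $F_k\bar b=\mathbb E[F_kp_1]$.

The definition of $h_k$ in [7] restricts $g_k$ to the closed half-space rather than the open one. This makes no difference: nondegeneracy gives $\operatorname{Var}Z_k>0$, so the boundary is $g_k$-null.

## 5. Remarks

These remarks are not needed for the proof.

**An example.** Take $K=3$, $d=0$ and the three points $re_1,re_2,se_3$. Then $M_3=\frac13(-s,-s,s-2r)$, so $b_3=\frac13(s-2r)^+e_3$. The mean stays at the origin exactly when $s\le2r$, as in the opening example of [7].

**Why the mean depends only on an average.** The map $A$ is symmetric, and $\langle p,Ap\rangle=|p|^2$ on $\mathcal O$. Thus (3) can be written
$$
\rho(p,q)^2=\langle p-q,\,A(p-q)\rangle.
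$$
The squared intrinsic distance is therefore the restriction of one quadratic form on $E$. This form has exactly one negative eigenvalue, $2-K$, so the open book sits isometrically in a Minkowski space.

**Dependent data.** The formula $b_N=M_N^+$ and identity (8) are deterministic. Suppose that the $p_n$ have common law $\mu$ and arbitrary dependence, and that $r_N(M_N-m)\Rightarrow W$ for some $r_N\to\infty$ and some random vector $W$. Then $M_N\to m$ in probability. Hence $r_N(b_N-\bar b)=T(r_N(M_N-m))$ with probability tending to one, and $r_N(b_N-\bar b)\Rightarrow T(W)$.
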